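# A short proof of the Jecker–Filiot theorem on multi-sequential relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jecker and Filiot proved that a trim transducer defines a finite union of sequential functions if and only if it has the weak twinning property, and that this property is decidable in polynomial time. We give a short, complete proof that treats weak twinning as one identity in the free group. Necessity follows from the pigeonhole principle and cancellation. Sufficiency follows from one induction. The identity is bilinear, so it can be tested by Gaussian elimination in dimension at most 8.

## 1. The theorem

A *transducer* $T$ has a finite set $Q$ of states, sets of initial and final states, a finite set of transitions in $Q\times\Sigma\times\Gamma^*\times Q$, and an output $\varphi(q)\in\Gamma^*$ for each final state $q$. We write $p\xrightarrow{w|z}q$ for a possibly empty run with input $w$ and output $z$. Put

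$$R_p=\{(w,\,z\varphi(q)) : p\xrightarrow{w|z}q,\ q\text{ final}\},\qquad R(T)=\bigcup_{p\text{ initial}}R_p .$$

The transducer is *trim* if every state lies on a run from an initial state to a final state. It is *sequential* if it has one initial state and at most one transition for each source state and input letter. In that case $R(T)$ is a partial function, also called sequential. A relation is *multi-sequential* if it is a finite union of sequential functions.

We regard $\Gamma^*$ as a subset of the free group on $\Gamma$. The *delay* of two words is $\Delta(z_1,z_2)=z_1^{-1}z_2$. A *pattern at $(p,q)$* consists of four runs

$$p\xrightarrow{u|u_1}p,\qquad p\xrightarrow{v|v_1}p,\qquad p\xrightarrow{u|u_2}q,\qquad q\xrightarrow{v|v_2}q .$$

The transducer is *weakly twinned* if every pattern satisfies

$$\Delta(u_1,u_2)=\Delta(u_1v_1,u_2v_2).\tag{W1}$$

Rearranging gives two equivalent forms:

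$$u_1v_1u_1^{-1}=u_2v_2u_2^{-1},\tag{W2}$$

$$v_1d=dv_2,\quad\text{where } d=u_1^{-1}u_2.\tag{W3}$$

**Theorem (Jecker and Filiot [7]).** *For a trim transducer $T$, the following are equivalent:*

1. *$T$ is weakly twinned.*
2. *$R(T)$ is multi-sequential.*
3. *$R(T)$ is contained in a multi-sequential relation.*

*These conditions are decidable in polynomial time. When they hold, a decomposition into sequential transducers can be computed.*

The implication 2 ⇒ 3 is trivial. Section 3 proves 1 ⇒ 2 using (W1). Section 4 proves 3 ⇒ 1 using (W2). Section 5 gives the algorithm using (W3). The three sections are independent.

We use two textbook facts about free groups.

**(F1) Roots are unique:** if $g^e=h^e$ for an integer $e\ne0$, then $g=h$. To see this, take $e>0$ and write the reduced form of $g$ as $cg_0c^{-1}$ with $g_0$ cyclically reduced. The reduced form of $g^e$ is $cg_0^ec^{-1}$, which determines $c$ and $g_0$.

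**(F2) Sanov's embedding [10]:** the matrices $A=\begin{pmatrix}1&2\\0&1\end{pmatrix}$ and $B=\begin{pmatrix}1&0\\2&1\end{pmatrix}$ freely generate a free group. Hence sending the $i$-th letter of $\Gamma$ to $A^iBA^{-i}$ embeds the free group on $\Gamma$ in $\mathrm{SL}_2(\mathbb Z)$.

## 2. Previous work and what is new

Choffrut [3] characterised sequential functions by the twinning property. Choffrut and Schützenberger [4] characterised multi-sequential functions given by unambiguous transducers. Jecker and Filiot [7] proved the theorem above for arbitrary transducers. The published versions of their paper state it in terms of a forbidden "fork". The detailed comparison below is with the arXiv text, the only version I have read in full.

Two later papers are closely related.

- Daviaud, Jecker, Reynier and Villevalois [5] characterise unions of $k$ sequential machines, for each given $k$, by a branching twinning property. Their necessity proof uses pumping and a Lipschitz property of order $k$. Their construction is an induction on $k$ with Choffrut's theorem as its base case.
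- Filiot, Mazzocchi and Raskin [6] place the decision problem in NL, through a model-checking theorem for a general pattern logic.

The contribution of this note is a simpler proof.

| Part | Ingredients in [7] | Ingredients here |
|---|---|---|
| Sufficiency | Infinite determinisation, ranks, weak determinisation, multi-transducers, separability, splitting along the condensation, and a minimal counterexample with three runs | Cycle deletion in two runs, a finite subset construction, and one induction |
| Necessity | A length-or-mismatch case analysis, a lemma on growth of delays, a Lipschitz bound, and estimates for geometrically scaled exponents | Pigeonhole and cancellation, with no cases and no length estimates |
| Decision | The same case analysis, two reversal-bounded counter machines, and an emptiness theorem for such machines | Two span computations and at most 32 matrix equations per pair of states |

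To my knowledge, the counting argument of Section 4 and the bilinear test of Section 5 are new for this problem. Section 3 keeps the idea from [7] of restarting determinisation once a strongly connected component has been left, but removes the intermediate constructions.

Several other ingredients are borrowed. The shape of the test words in Section 4 comes from [7]. Cycle deletion and the subset construction with pending outputs are classical [1, 3], as is the square of a transducer [2]. The span computation is the one used for weighted automata [11, 13]. Seidl, Maneth and Kemper [12] used matrix representations of free groups to decide transducer equivalence.

## 3. Sufficiency

Let $T$ be weakly twinned. Let $n=|Q|$, let $M$ bound the output lengths of transitions, and put $K=2Mn^2$. Fix a state $p$, and let $C$ be its strongly connected component.

**Lemma.** *Suppose some run from $p$ on $w$ ends in $C$. Take the outputs of all runs from $p$ on $w$ and remove their longest common prefix. The remaining words have length at most $2K$.*

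*Proof.* Fix a run from $p$ on $w$ that ends in $C$, and therefore stays in $C$. Let $z_1$ be its output, and let $z_2$ be the output of any run from $p$ on $w$.

If $|w|\ge n^2$, the two runs occupy the same pair of states $(r,s)$ at two different times. So they begin

$$p\xrightarrow{x|x_1}r\xrightarrow{v|v_1}r,\qquad p\xrightarrow{x|x_2}s\xrightarrow{v|v_2}s,\qquad v\ne\varepsilon .$$

Since $r\in C$, there is a run $r\xrightarrow{t|t'}p$. Placing it in front gives a pattern at $(r,s)$ with $u=tx$ and $u_i=t'x_i$. The factor $t'$ cancels in (W1), leaving $\Delta(x_1,x_2)=\Delta(x_1v_1,x_2v_2)$. Thus deleting the two cycles does not change the delay between the complete outputs.

Repeat until the input is shorter than $n^2$. This shows that the reduced form of $z_1^{-1}z_2$ has length at most $K$. Hence every such $z_2$ has length at most $|z_1|+K$ and shares with $z_1$ a prefix of length at least $|z_1|-K$. The lemma follows. ∎

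**Proof of 1 ⇒ 2.** We show that $R_p$ is multi-sequential by induction on the number of states reachable from $p$. If $q\notin C$ is reachable from $p$, then fewer states are reachable from $q$. So we may assume that $R_q$ is already decomposed into finitely many sequential transducers.

*The subset construction.* Build a deterministic machine $D$ whose states are finite subsets of $Q\times\Gamma^*$, starting from $\{(p,\varepsilon)\}$ and keeping only reachable states. Call a state *inner* if it contains a pair $(q,z)$ with $q\in C$, and *outer* otherwise. Outer states have no outgoing transitions. From an inner state $S$, on a letter $a$, form

$$\{(r,zz') : (q,z)\in S,\ q\xrightarrow{a|z'}r\}.$$

If this set is nonempty, output the longest common prefix of its words, and remove that prefix from them to obtain the next state.

By induction on $|w|$, if $D$ reads $w$, outputs $c$ and reaches $S$, then

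$$\{(q,cz):(q,z)\in S\}=\{(q,z'):p\xrightarrow{w|z'}q\},\tag{1}$$

and $c$ is the longest common prefix of the words on the right. By the lemma, there are finitely many inner states. Every outer state is a successor of an inner one, so $D$ is finite.

*The decomposition.* For each pair $(q,z)$ occurring in a state of $D$, take the following sequential transducers.

- **(a)** If $q$ is final, take $D$ and declare final the states containing $(q,z)$, with final output $z\varphi(q)$.
- **(b)** If $q\notin C$, then for each $D'$ in the decomposition of $R_q$, take disjoint copies of $D$ and $D'$. Redirect every transition entering an outer state of $D$ that contains $(q,z)$ to the initial state of $D'$, and append $z$ to its output. Use the initial state of $D$, and the final states and final outputs of $D'$.

There are finitely many of these transducers, and by (1) each computes a subset of $R_p$.

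Conversely, take a run $\rho$ from $p$ to a final state, and feed its input to $D$. By (1), $\rho$ supplies a pair $(q,z)$ in each state visited, so $D$ cannot block at an inner state. If $D$ reads the whole input, a transducer of type (a) produces the output of $\rho$. Otherwise $D$ stops at an outer state, where the pair supplied by $\rho$ has $q\notin C$. The rest of $\rho$ gives an element of $R_q$, computed by some $D'$, so a transducer of type (b) produces the output of $\rho$.

The union is therefore exactly $R_p$, and the construction is effective. Taking the union over initial states $p$ decomposes $R(T)$. ∎

## 4. Necessity

**Proof of 3 ⇒ 1.** Suppose $R(T)\subseteq f_1\cup\dots\cup f_k$, where $f_i$ is computed by a sequential transducer $D_i$. By adding a non-final sink, we may assume that each $D_i$ can read every word.

If two words $w,w'$ lead $D_i$ to the same state, with outputs $c,c'$, then the outputs on any common continuation $t$ cancel:

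$$f_i(wt)\,f_i(w't)^{-1}=c\,c'^{-1}\quad\text{whenever both values are defined.}\tag{2}$$

In particular, the left side does not depend on $t$.

Take a pattern at $(p,q)$. Since $T$ is trim, there is a run labelled $x|x'$ from an initial state to $p$, and there is a pair $(y,y')\in R_q$. For $m=(m_1,\dots,m_{k+1})\in\{1,\dots,N\}^{k+1}$ and $1\le j\le k+1$, put

$$\begin{aligned}
w_j(m)&=x\,(uv^{m_1})\cdots(uv^{m_{j-1}})\,(uv^{m_j}),\\
z_j(m)&=x'\,(u_1v_1^{m_1})\cdots(u_1v_1^{m_{j-1}})\,(u_2v_2^{m_j})\,y'.
\end{aligned}$$

Then $(w_j(m)y,\ z_j(m))\in R(T)$: loop at $p$ for the first $j-1$ blocks and move to $q$ in block $j$.

*Pigeonhole.* For each $m$, two of these $k+1$ pairs, say those with indices $j<l$, belong to the same $f_i$. Choose such $i,j,l$ and give $m$ the colour

$$\bigl(i,\ j,\ l,\ \text{the state of $D_i$ after reading } w_j(m)\bigr).$$

The number of possible colours does not depend on $N$. Take $N$ larger than this number. Then some colour $(i,j,l,s)$ is given to more than $N^k$ points. Two distinct points $m,m'$ of this colour must therefore agree on all $k$ coordinates other than the $j$-th.

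*Cancellation.* The words $w_j(m)$ and $w_j(m')$ both lead $D_i$ to the state $s$. Since $m$ and $m'$ agree after coordinate $j$, there is a single word $t$ with $w_l(m)y=w_j(m)t$ and $w_l(m')y=w_j(m')t$. Applying (2) to the continuations $y$ and $t$ gives

$$z_j(m)\,z_j(m')^{-1}=z_l(m)\,z_l(m')^{-1}.$$

All four words start with $P=x'(u_1v_1^{m_1})\cdots(u_1v_1^{m_{j-1}})$. On each side, everything after block $j$ cancels. With $e=m_j-m'_j\neq0$, what remains is

$$P\,u_2v_2^{\,e}u_2^{-1}\,P^{-1}=P\,u_1v_1^{\,e}u_1^{-1}\,P^{-1}.$$

Thus $(u_2v_2u_2^{-1})^e=(u_1v_1u_1^{-1})^e$, and (F1) gives (W2). ∎

## 5. The polynomial-time test

The *square* of $T$ is a graph on the $n^2$ vertices $Q\times Q$. It has an edge $(r,s)\to(r',s')$ labelled $(z_1,z_2)$ for each pair of transitions $r\xrightarrow{a|z_1}r'$ and $s\xrightarrow{a|z_2}s'$ on the same letter. A pattern at $(p,q)$ is exactly a choice of

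- a path from $(p,p)$ to $(p,q)$, with label $(u_1,u_2)$, and
- independently, a path from $(p,q)$ to itself, with label $(v_1,v_2)$.

By (F2), we may identify group elements with $2\times2$ integer matrices. Let $U\subseteq\mathbb Q^4$ be the set of matrices $u_1^{-1}u_2$ given by paths of the first kind. Let $V\subseteq\mathbb Q^8$ be the set of pairs $(v_1,v_2)$ given by paths of the second kind. By (W3), we must test whether the map

$$\bigl(d,(v_1,v_2)\bigr)\longmapsto v_1d-dv_2$$

vanishes on $U\times V$. This map is bilinear. It therefore suffices to test it on bases of the spans of $U$ and $V$, which takes at most $4\cdot8$ evaluations.

It remains to compute the bases. Each of $U$ and $V$ is the set of vectors that reach $(p,q)$ when a start vector is carried along paths whose edges act linearly:

- For $U$, start with $\mathrm{Id}$ at $(p,p)$, and let an edge act by $X\mapsto z_1^{-1}Xz_2$.
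- For $V$, start with $(\mathrm{Id},\mathrm{Id})$ at $(p,q)$, and let an edge act by $(X,Y)\mapsto(Xz_1,Yz_2)$.

Keep a list of vectors at each vertex, initially empty, and insert the start vector at the start vertex. Whenever a vector is inserted, compute its image along each outgoing edge. Insert that image at the target unless it lies in the span of the target's list.

Each list is linearly independent, so there are at most $8n^2$ insertions. At termination, every edge maps the span at its source into the span at its target. By induction on path length, each list spans all vectors that reach its vertex. Every listed vector is itself the value of a path, so the list at $(p,q)$ is the required basis.

Those paths have fewer than $8n^2$ edges, so all integers involved have polynomially many bits. Gaussian elimination therefore performs each span test in polynomial time. Doing this for all $n^2$ pairs $(p,q)$ decides weak twinning in polynomial time. This completes the proof of the theorem. ∎

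## 6. Two complements

Neither of these is needed for the theorem. They show that the same proof recovers two known refinements.

**The NL bound of [6].** By Section 5, if weak twinning fails, then some pattern makes an entry of $v_1d-dv_2$ nonzero and smaller than $2^b$ in absolute value, where $b\ge7$ is polynomial in the size of $T$. Since $\operatorname{lcm}(1,\dots,b)\ge2^b$ for $b\geq 7$ [9], this entry is nonzero modulo some $\ell\le b$.

Guess $\ell$, $p$ and $q$. Then guess the two paths edge by edge, storing only the current vertex and the matrices $d,v_1,v_2$ modulo $\ell$. Accept if $v_1d\not\equiv dv_2 \pmod \ell$. This detects failure in nondeterministic logarithmic space, and NL is closed under complement by the Immerman–Szelepcsényi theorem. The use of small moduli follows Lipton and Zalcstein [8].

**Transitions with empty input.** As remarked in [7], the theorem extends to transducers that may read $\varepsilon$. It then covers all rational relations, once transitions reading longer words have been subdivided. Section 4 is unchanged. In Section 5, add the edges in which one component takes an $\varepsilon$-transition while the other stays put.

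For sufficiency, (W1) with $p=q$ and $u=v=\varepsilon$ shows that every cycle with empty input has empty output. So runs on a given input have finitely many outputs. Replace the transitions of $T$ by all tuples $(p,a,z,q)$ with $a\in\Sigma$ and $p\xrightarrow{a|z}q$ in $T$. Every pattern of the new transducer is a pattern of $T$, so Section 3, which does not use trimness, decomposes it. Its relation differs from $R(T)$ only by omitting finitely many pairs $(\varepsilon,z)$, and each such pair is a sequential function.
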